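\documentclass[aps,prd,reprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{hyperref}

\def\MK{{\mathcal{M}_K}}
\def\MQ{{\mathcal{M}_Q}}
\def\dd{\mathrm{d}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\pr#1#2{\langle #1,#2\rangle}

\begin{document}
\title{Flux Vacua as Algebraic Loci of $\mathcal{N}=2$ Minkowski Vacua\\[0.5ex]
in Four-Dimensional Gauged Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Abelian gauging of $\mathcal{N}=2$ supergravity confines the vector multiplet scalars of an $\mathcal{N}=2$ Minkowski vacuum to the zero locus of mutually local periods. We prove that on every algebraic component of such a locus in a Calabi--Yau moduli space the magnetic dual periods vanish as well. The component is therefore a projective special K\"ahler submanifold, and if it has positive dimension, integral gauge charges have integral duals. For $h^{2,1}\ge2$ it follows that the supersymmetric type~IIB flux vacua of codimension one are precisely the algebraic $\mathcal{N}=2$ Minkowski vacua obtained by gauging a single isometry with an integral charge. The full complex axio-dilaton appears as the gauge coupling of the massive vector multiplet, and the gauging exists in the perturbatively corrected hypermultiplet sector of every Calabi--Yau threefold. This strengthens a correspondence of Jockers and Kotlewski, which is restricted to a real axio-dilaton, and it proves their proposal on vacuum moduli spaces for algebraic vacua. The quintic shows that algebraicity cannot be dropped, and a degree twelve hypersurface has flux vacua of codimension three that do not form the vacuum locus of any Abelian gauging.
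\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}
At low energies, type~IIB strings on a Calabi--Yau threefold $X$ are governed by four-dimensional $\mathcal{N}=2$ supergravity with $n_v=h^{2,1}$ vector multiplets and $n_h=h^{1,1}+1$ hypermultiplets. The vector multiplet scalars are the complex structure moduli of $X$, and there are two familiar ways to constrain them. One can gauge isometries of the hypermultiplet target space and ask for $\mathcal{N}=2$ Minkowski vacua \cite{Andrianopoli,HLV,LST}. Alternatively, one can turn on three-form fluxes and ask that the $\mathcal{N}=1$ superpotential vanishes together with its gradient \cite{GVW,TaylorVafa,Mayr}. Solutions of the second problem, called flux vacua in the following, come with a splitting of the Hodge structure. Many of them fill hypersurfaces in the moduli space, which have been found from discrete symmetries and from factorizations of zeta functions \cite{KNY,CdOKM,DKP,BDKP}. Their algebraic nature is emphasized in ref.~\cite{GvdH}.

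Jockers and Kotlewski have related the two problems \cite{JK}. They propose that the classical moduli space of $\mathcal{N}=2$ Minkowski vacua is a projective special K\"ahler submanifold, along which electric and magnetic periods vanish in pairs. Moreover, they obtain equations of the form of the flux vacuum equations by gauging two isometries of the universal hypermultiplet and aligning their Killing prepotentials. The quantity that plays the role of the axio-dilaton $\tau$ depends on only one real field, and they expect quantum corrections to supply the other. We shall see that this quantity is real for every hypermultiplet metric, and that the resulting equations have no solutions for linearly independent fluxes. A correspondence that includes flux vacua with $\Im\tau>0$ thus needs a different mechanism.

In this work we show that such a mechanism is provided by the global geometry of the moduli space. Only one of the two fluxes is gauged. The second flux and the axio-dilaton are then forced to exist whenever the vacuum locus is algebraic. The Hodge theory that we use is due to Deligne and Schmid \cite{Deligne,Schmid}, and the argument is similar in spirit to M\"oller's splitting of the Hodge structure over a Teichm\"uller curve \cite{Moeller}. The closest mathematical work is the study of totally geodesic loci in Calabi--Yau moduli spaces by Hu, Shi, Yu and Zuo \cite{HSYZ}. They characterize these loci by a rank condition and constrain their distribution. We start instead from the vanishing of mutually local periods, and we derive total geodesy, together with a stronger splitting and its integrality.

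Our main result is that for $h^{2,1}\ge2$ the flux vacua of codimension one coincide with the algebraic $\mathcal{N}=2$ Minkowski vacua of gaugings with a single integral charge. In particular, the vanishing of one integral period along an algebraic hypersurface implies all of the flux vacuum equations, with quantized fluxes and with a complex axio-dilaton. More generally, we prove the proposal of ref.~\cite{JK} for the algebraic vacua of any Abelian gauging. Two Calabi--Yau examples show that neither the assumption of algebraicity nor the restriction on the codimension can be omitted.

\section{Vanishing Periods and Projective Special K\"ahler Submanifolds} \label{sec:periods}
Let $\mathcal{M}$ be a component of the moduli space of smooth polarized Calabi--Yau threefolds with a level structure. It is a smooth quasi-projective variety of dimension $n_v$ \cite{Viehweg}, and we denote its universal cover by $\MK$. Over $\MK$ the vector space $V=H^3(X,\mathbb{R})$, its lattice $V_\mathbb{Z}$ and the intersection pairing $\pr{\cdot}{\cdot}$ are constant. In a symplectic basis with $\pr{\alpha_I}{\beta^J}=\delta_I^J$ the holomorphic three-form reads
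\begin{equation}
  \Omega = X^I\alpha_I - F_I\beta^I \ ,
\end{equation}
and we call $\pr{\Omega}{\gamma}$ the period of $\gamma\in V_\mathbb{C}$. The vectors $\Omega$ and $\partial_i\Omega$, $i=1,\ldots,n_v$, form a basis of $H^{3,0}\oplus H^{2,1}$. The space $H^{p,q}$ pairs only with $H^{q,p}$, and
\begin{equation} \label{eq:HR}
  i\pr{\Omega}{\overline\Omega}>0 \ , \qquad
  i\pr{\chi}{\overline\chi}<0 \quad\text{for}\ 0\ne\chi\in H^{2,1} \ .
\end{equation}
For a real vector $\gamma$ and a complex vector $G$ we therefore have
\begin{align}
  \pr{\Omega}{\gamma}=0 \ &\Longleftrightarrow\ \gamma\in H^{2,1}\oplus H^{1,2} \ , \label{eq:type1}\\
  \pr{\Omega}{G}=\pr{\partial_i\Omega}{G}=0 \ &\Longleftrightarrow\ G\in H^{3,0}\oplus H^{2,1} \ . \label{eq:type2}
\end{align}

Consider first a real subspace $L\subset V$ of dimension $c$ that is isotropic, which means that its elements are mutually local. We set
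\begin{equation} \label{eq:YL}
  Y_L=\left\{ z\in\MK \,\middle|\, \pr{\Omega(z)}{\gamma}=0 \ \text{for all}\ \gamma\in L \right\} \ .
\end{equation}
Any $\chi\in L_\mathbb{C}$ obeys $\pr{\chi}{\overline\chi}=0$, so that eq.~\eqref{eq:HR} gives
\begin{equation} \label{eq:trans}
  L_\mathbb{C}\cap H^{2,1}=L_\mathbb{C}\cap H^{1,2}=0 \ .
\end{equation}
By eqs.~\eqref{eq:type1}, \eqref{eq:type2} and \eqref{eq:trans}, the periods of a basis of $L$ have linearly independent differentials at every point of $Y_L$. Hence $Y_L$ is either empty or a smooth submanifold of codimension $c$.

Next, let $Y\subset\MK$ be any connected complex submanifold of dimension $s$ and codimension $c=n_v-s$. We collect the real periods that vanish on $Y$ in the space
\begin{equation}
  N(Y)=\left\{\gamma\in V \,\middle|\, \pr{\Omega}{\gamma}|_Y=0\right\} \ .
\end{equation}
By the identity theorem, $N=N(Y)$ does not change if $Y$ is replaced by a non-empty open subset. At a point of $Y$, the assignment $\gamma\mapsto\dd\pr{\Omega}{\gamma}$ maps $N_\mathbb{C}$ to the $c$-dimensional conormal space of $Y$. Its kernel is $N^{2,1}=N_\mathbb{C}\cap H^{2,1}$, and hence $\dim N^{2,1}\ge\dim N-c$. As $N_\mathbb{C}$ contains the direct sum of $N^{2,1}$ and its conjugate $N^{1,2}$, we also have $\dim N\ge2\dim N^{2,1}$. Together these inequalities yield
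\begin{equation} \label{eq:bound}
  \dim N(Y)\le 2c \ .
\end{equation}

We call $Y$ a projective special K\"ahler submanifold if this bound is saturated. In that case $N_\mathbb{C}=N^{2,1}\oplus N^{1,2}$ at each point of $Y$. The pairing on $N$ is then non-degenerate by eq.~\eqref{eq:HR}, and $V=S\oplus N$ is a constant orthogonal splitting of the Hodge structure along $Y$. In a symplectic basis adapted to this splitting we have
\begin{equation} \label{eq:JKdef}
  X^{s+m}|_Y=F_{s+m}|_Y=0 \ , \qquad m=1,\ldots,c \ .
\end{equation}
Conversely, eq.~\eqref{eq:JKdef} saturates the bound~\eqref{eq:bound}. Our definition thus agrees with that of ref.~\cite{JK}, whose signature conditions follow from eq.~\eqref{eq:HR}. It is stronger than the existence of a special K\"ahler structure on $Y$, which one obtains on any $Y_L$ by restricting the prepotential. Note also that the splitting decomposes $T\MK|_Y\simeq\operatorname{Hom}(H^{3,0},H^{2,1})$ holomorphically and orthogonally into the tangent bundle of $Y$ and a complement. Hence $Y$ is totally geodesic, cf.\ ref.~\cite{HSYZ}.

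Let $(f_m,h^m)$ be a basis of $N$ with $\pr{f_m}{h^n}=\delta_m^n$ and $\pr{f_m}{f_n}=\pr{h^m}{h^n}=0$. By eq.~\eqref{eq:trans}, the space $N^{2,1}$ is transverse to the complex span of the $h^m$. It therefore has a unique basis of the form $G_m=f_m-\tau_{mn}h^n$, and along $Y$ we obtain
\begin{equation} \label{eq:matrixflux}
\begin{aligned}
  &\pr{\Omega}{f_m}=0 \ , \qquad \pr{\Omega}{h^m}=0 \ , \\
  &\pr{\partial_i\Omega}{f_m-\tau_{mn}h^n}=0 \ , \qquad i=1,\ldots,n_v \ .
\end{aligned}
\end{equation}
The last equation shows that $\tau_{mn}$ is holomorphic on $Y$. It is symmetric because $0=\pr{G_m}{G_n}=\tau_{mn}-\tau_{nm}$, and its imaginary part is positive definite because $i\pr{G_m}{\overline G_n}=-2\Im\tau_{mn}$. In the adapted basis $\tau_{mn}=F_{s+m,s+n}$.

\section{Abelian Gaugings of 4d $\mathcal{N}=2$ Supergravity Theories} \label{sec:gaugings}
We now gauge commuting isometries of an arbitrary quaternionic K\"ahler target space $\MQ$ with coordinates $q^u$. Identifying $V$ with its dual, we write the embedding tensor as
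\begin{equation} \label{eq:Theta}
  \Theta=\sum_m h^m\otimes k_m \ ,
\end{equation}
with linearly independent charges $h^m\in V$ and linearly independent Killing vector fields $k_m$. Consistency of the gauging requires the locality constraint $\pr{h^m}{h^n}=0$ \cite{dWST}. In terms of the real Killing prepotentials $\mathcal{P}^a_m$, $a=1,2,3$, the conditions for an $\mathcal{N}=2$ Minkowski vacuum are \cite{HLV,LST}
\begin{equation} \label{eq:vac}
\begin{aligned}
  &\pr{\Omega}{h^m}\,\mathcal{P}^a_m(q)=0 \ , \qquad \pr{\partial_i\Omega}{h^m}\,\mathcal{P}^a_m(q)=0 \ , \\
  &\pr{\Omega}{h^m}\,k^u_m(q)=0 \ .
\end{aligned}
\end{equation}
Their solution is given in the same references. By eq.~\eqref{eq:type2}, the first line places the real vectors $\mathcal{P}^a_mh^m$ in $H^{3,0}\oplus H^{2,1}$, which contains no non-zero real vector. The conditions thus become
\begin{equation} \label{eq:vac2}
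  \mathcal{P}^a_m(q)=0 \ , \qquad z\in Y_L \ ,
\end{equation}
where $L$ is the isotropic space spanned by the vectors $k^u_m(q)h^m$, $u=1,\ldots,4n_h$. Each of the $c=\dim L$ massive vector multiplets absorbs a hypermultiplet, so that \cite{LST}
\begin{equation} \label{eq:cnh}
  c\le n_h \ .
\end{equation}
We refer to the sets $Y_L$ with $L$ isotropic as vacuum loci. They are the vector multiplet moduli spaces at fixed expectation values $q$, and we realize them by explicit gaugings in section~\ref{sec:IIB}.

Let us compare with the flux superpotential $W=\pr{\Omega}{f-\tau h}$, where $f,h\in V_\mathbb{Z}$ are the Ramond--Ramond and Neveu--Schwarz fluxes and $\Im\tau>0$. The flux vacuum equations $W=\partial_\tau W=\partial_iW=0$ read
\begin{equation} \label{eq:flux}
  \pr{\Omega}{f}=\pr{\Omega}{h}=0 \ , \qquad \pr{\partial_i\Omega}{f-\tau h}=0 \ .
\end{equation}
They state that $G=f-\tau h$ lies in $H^{2,1}$. For non-zero fluxes, eq.~\eqref{eq:HR} then gives
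\begin{equation} \label{eq:tadpole}
  2\Im\tau\,\pr{f}{h}=-i\pr{G}{\overline G}>0 \ .
\end{equation}

In ref.~\cite{JK} both fluxes are gauged, $\Theta=f\otimes k_{(1)}-h\otimes k_{(2)}$, and eqs.~\eqref{eq:flux} arise with $\tau$ defined by the alignment $\mathcal{P}^a_{(2)}=\tau\,\mathcal{P}^a_{(1)}$. Since Killing prepotentials are real, this $\tau$ is real for any metric on $\MQ$. But then $G$ is a real element of $H^{2,1}$ and vanishes. Hence there are no solutions for independent fluxes, while for $f=\tau h$ only the equation $\pr{\Omega}{h}=0$ remains. Furthermore, locality demands $\pr{f}{h}=0$, which contradicts eq.~\eqref{eq:tadpole}. This is a form of the known obstruction to supersymmetric flux backgrounds on smooth Calabi--Yau threefolds \cite{TaylorVafa,Mayr}. We conclude that the two fluxes of a flux vacuum cannot be the independent charges of one Abelian gauging. Instead, we shall recover $f$ and $\tau$ from the equation $\pr{\Omega}{h}=0$ alone.

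\section{Algebraic Loci of $\mathcal{N}=2$ Minkowski Vacua} \label{sec:algebraic}
We call a connected submanifold $Y\subset\MK$ algebraic if a non-empty open subset of $Y$ projects onto an open subset of an irreducible algebraic subvariety of $\mathcal{M}$. Let $B$ be the smooth locus of this subvariety, and let $\Gamma\subset\operatorname{Sp}(V_\mathbb{Z})$ be its monodromy group. As $N(Y)$ is determined by any open subset, we may take $Y$ to be a small ball in $B$. We do not assume that $\Gamma$ preserves the gauge charges.

We need two theorems on polarized integral variations of Hodge structure over a smooth connected quasi-projective variety \cite{Deligne,Schmid}. The first states that the monodromy representation is completely reducible. The second, the theorem of the fixed part, states that the Hodge components of a global flat section are again flat. These are Theorems 7.25 and 7.22 of ref.~\cite{Schmid}. They apply to $V$ and its tensor powers, both over $B$ and over its finite \'etale covers.

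Our first step is to show that $N(Y)$ is a Hodge substructure. This is a standard consequence of the two theorems, see Lemma~2.3 of ref.~\cite{HSYZ}, and we include a short derivation. Let $S_0\subset V_\mathbb{C}$ be the span of the vectors $\Omega(z)$, $z\in Y$. A linear form that annihilates $\Omega$ on $Y$ continues to do so under analytic continuation along $B$, and hence $S_0$ is invariant under $\Gamma$. Complete reducibility provides a projector $\pi$ that commutes with $\Gamma$ and has kernel $S_0$. We decompose it as
\begin{equation}
  \pi=\sum_k\pi_k \ , \qquad \pi_k H^{p,q}\subset H^{p+k,q-k} \ .
\end{equation}
By the theorem of the fixed part, each $\pi_k$ is constant on $Y$. The terms in $\sum_k\pi_k\Omega(z)=0$ have distinct Hodge types and so vanish separately for all $z\in Y$. Therefore
\begin{equation}
  S_0\subset\bigcap_k\ker\pi_k\subset\ker\pi=S_0 \ .
\end{equation}
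The kernel of each $\pi_k$ is the direct sum of its intersections with the spaces $H^{p,q}$, so the same holds for $S_0$. It then also holds for $N_\mathbb{C}$, which is the symplectic complement of $S_0+\overline{S}_0$. With eq.~\eqref{eq:type1} we find
\begin{equation} \label{eq:Nsplit}
  N_\mathbb{C}=N^{2,1}\oplus N^{1,2} \ .
\end{equation}
In particular, $N$ is a $\Gamma$-invariant subspace on which the pairing is non-degenerate.

Now suppose that $Y$ is open in a vacuum locus $Y_L$. Then the symplectic space $N$ contains the isotropic subspace $L$ of dimension $c$, and hence $\dim N\ge2c$. As $Y$ has codimension $c$, the bound~\eqref{eq:bound} is saturated, and $L$ is Lagrangian in $N$. Conversely, a projective special K\"ahler submanifold lies in $Y_L$ for every Lagrangian subspace $L\subset N$, and it has the same dimension as $Y_L$. We have thus shown:
\begin{quote}
(I) \emph{An algebraic submanifold of $\MK$ is open in a vacuum locus $Y_L$ if and only if it is a projective special K\"ahler submanifold. In this case any basis $h^m$ of $L$ has duals $f_m$ such that eqs.~\eqref{eq:matrixflux} hold, with $\tau_{mn}$ holomorphic, symmetric and $\Im\tau_{mn}$ positive definite.}
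\end{quote}

So far the duals $f_m$ are only real. To interpret them as fluxes we need them to be quantized. Let us therefore assume that $L$ is spanned by integral vectors and that $s\ge1$. Let $R\subset N$ be the real span of $N\cap V_\mathbb{Z}$, and set $R_0=N\cap R^\perp$. Since $N$ is symplectic, $R=N$ is equivalent to $R_0=0$. From $L\subset R$ we get
\begin{equation}
  R_0\subset N\cap L^\perp=L\subset R \ .
\end{equation}
Thus $R_0=R\cap R^\perp$ is isotropic, $\Gamma$-invariant and spanned by integral vectors.

Suppose that $R_0\ne0$, and let $\gamma_1,\ldots,\gamma_d$ be a basis of its lattice. The group $\Gamma$ acts on $\gamma_1\wedge\cdots\wedge\gamma_d$ by signs. After passing to a cover of $B$ of degree at most two, this is a global flat section of $\wedge^dV$. Each $\gamma_j$ lies in $H^{2,1}\oplus H^{1,2}$, so its component of type $(2d,d)$ is
\begin{equation}
  \gamma_1^{2,1}\wedge\cdots\wedge\gamma_d^{2,1} \ .
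\end{equation}
This component is non-zero by eq.~\eqref{eq:trans} applied to $R_0$, and it is flat by the theorem of the fixed part. The span $E\subset H^{2,1}$ of the vectors $\gamma_j^{2,1}$ is therefore constant and $\Gamma$-invariant. By eq.~\eqref{eq:HR}, the invariant Hermitian form $-i\pr{\chi}{\overline\chi}$ is positive definite on $E$. Hence $\Gamma$ acts with bounded image on $E\oplus\overline E$, which contains $R_0$. As it also preserves a lattice in $R_0$, it acts on $R_0$ through a finite group. After a further finite cover, $R_0$ lies in the space $V^\Gamma$ of monodromy invariant vectors.

The space $V^\Gamma$ is spanned by integral vectors. By the theorem of the fixed part it is a Hodge substructure whose Hodge decomposition is constant, and in particular it is symplectic. It has no component of type $(3,0)$, for otherwise the line $\mathbb{C}\,\Omega$ would be constant along $Y$, which contradicts the linear independence of $\Omega$ and $\partial_i\Omega$ for $s\ge1$. Hence $V^\Gamma\subset N$ by eq.~\eqref{eq:type1}, and consequently $V^\Gamma\subset R$. It follows that
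\begin{equation}
  R_0\subset V^\Gamma\cap R^\perp\subset V^\Gamma\cap(V^\Gamma)^\perp=0 \ ,
\end{equation}
contrary to our supposition. This proves:
\begin{quote}
(II) \emph{If the charges $h^m$ in (I) are integral and $\dim Y\ge1$, then $N(Y)$ is spanned by integral vectors, and the duals $f_m$ can be chosen rational.}
\end{quote}

The matrix $\tau_{mn}$ has a direct meaning in the gauged theory. In the adapted basis the massive vector fields are those with index $I=s+m$, and the gauge kinetic matrix is \cite{Andrianopoli}
\begin{equation}
  \mathcal{N}_{IJ}=\overline F_{IJ}+2i\,\frac{(\Im F_{IK}X^K)(\Im F_{JL}X^L)}{X^K\Im F_{KL}X^L} \ .
\end{equation}
Differentiating eq.~\eqref{eq:JKdef} along $Y$ gives $F_{A,s+m}=0$ for $A=0,\ldots,s$. Therefore
\begin{equation} \label{eq:coupling}
  \mathcal{N}_{A,s+m}|_Y=0 \ , \qquad \mathcal{N}_{s+m,s+n}|_Y=\overline\tau_{mn} \ .
\end{equation}
On an algebraic vacuum locus the massive vector fields thus do not mix with the massless ones in this duality frame, and $\tau_{mn}$ comprises their gauge couplings and theta angles.

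\section{Flux Vacua from Gauged Type~IIB Calabi--Yau Compactifications} \label{sec:IIB}
By eq.~\eqref{eq:vac2}, a locus $Y_L$ of codimension $c$ is realized as soon as $\MQ$ has $c$ commuting Killing vectors that are linearly independent at a common zero of their Killing prepotentials. For $c=1$ the universal hypermultiplet suffices. In the notation of ref.~\cite{JK}, the axion shift $\tilde k_1$ and the rotation $\tilde k_2$ of the complex field $C$ combine into $k=\tilde k_2-\lambda\tilde k_1$, $\lambda>0$, with Killing prepotential
\begin{multline}
  \mathcal{P}=-e^{\phi/2}\left(\Re C\,i\sigma^1+\Im C\,i\sigma^2\right) \\
  +\tfrac12\left(1-e^\phi(\lambda+|C|^2)\right)i\sigma^3 \ .
\end{multline}
It vanishes precisely for $C=0$ and $e^{-\phi}=\lambda$, where $k=-\lambda\tilde k_1\ne0$. The gauging $\Theta=h\otimes k$ therefore has the vacuum locus $Y_h=\{\pr{\Omega}{h}=0\}$.

The rotation of $C$ need not extend to the full hypermultiplet sector, so we also give a construction that applies to every threefold. It uses the Heisenberg isometries of the c-map, whose $\mathcal{N}=2$ vacua are analyzed in ref.~\cite{LST}. The coordinates of $\MQ$ are the dilaton $\phi$, the axion $\sigma$, the K\"ahler moduli $t$ with period vector $\Pi(t)$, and a real symplectic vector $\xi$ with $2n_h$ components. Both at tree level \cite{FS,LST} and with the one-loop correction included \cite{RSV,ACDM}, the $\operatorname{SU}(2)$ connection has the form
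\begin{equation}
\begin{aligned}
  \omega^1+i\omega^2&=a(\phi,t)\,\pr{\Pi}{\dd\xi} \ , \\
  \omega^3&=b(\phi)\left(\dd\sigma+\pr{\xi}{\dd\xi}\right)+\varpi \ .
\end{aligned}
\end{equation}
Here $a$ and $b$ vanish nowhere, and $\varpi$ involves only $\phi$, $t$ and the differentials of $t$. Worldsheet instantons are contained in $\Pi$. For a constant real vector $v$, the Killing vectors
\begin{equation}
  k_v=v\cdot\partial_\xi-\pr{v}{\xi}\,\partial_\sigma \ , \qquad [k_v,k_w]=2\pr{v}{w}\,\partial_\sigma \ ,
\end{equation}
preserve this connection. Their Killing prepotentials are therefore proportional to $\omega^a(k_v)$, and they vanish if and only if
\begin{equation} \label{eq:Pzero}
  \pr{\Pi(t)}{v}=0 \ , \qquad \pr{\xi}{v}=0 \ .
\end{equation}

At any given $t$, the real vectors with $\pr{\Pi}{v}=0$ form a symplectic space of dimension $2h^{1,1}$. For $c\le h^{1,1}$ we can choose $c$ independent, mutually local vectors $v_m$ in it. The Killing vectors $k_{v_m}$ then commute and are linearly independent everywhere, and eqs.~\eqref{eq:Pzero} hold for all of them at $\xi=0$. The transversality argument below eq.~\eqref{eq:trans} applies to $\Pi$ as well, so a solution $t$ persists under small changes of the isotropic span of the $v_m$. As rational isotropic subspaces are dense among real ones, the $v_m$ can be taken to be integral. The embedding tensor $\Theta=\sum_mh^m\otimes k_{v_m}$ thus realizes every vacuum locus of codimension $c\le h^{1,1}$. Since $h^{1,1}\ge1$, this always includes $Y_h$.

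We can now establish the correspondence with flux vacua. Let $n_v\ge2$, let $h\ne0$ be integral, and let $Y$ be an algebraic component of $Y_h$. By (I) and (II), eqs.~\eqref{eq:matrixflux} hold on $Y$ with $c=1$ and a rational vector $f_1$. Multiplying $f_1$ and $\tau_{11}$ by a positive integer, we obtain a solution of the flux vacuum equations~\eqref{eq:flux} with integral fluxes and $\Im\tau>0$.

Conversely, let $f$ and $h$ be integral fluxes with $\pr{f}{h}>0$. Eqs.~\eqref{eq:flux} hold for some $\tau$ exactly where the plane spanned by $f$ and $h$ is a Hodge substructure of type $(2,1)+(1,2)$. The locus on which this plane is a Hodge substructure is the locus on which the rational orthogonal projector onto it is a Hodge class, and the type is locally constant there. Components of loci of Hodge classes are algebraic by the theorem of Cattani, Deligne and Kaplan \cite{CDK}, and hence so is every component of the flux vacuum locus. All of them lie in the smooth hypersurface $Y_h$, so those of codimension one are components of $Y_h$. Altogether we arrive at our main result:
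\begin{quote}
(III) \emph{Let $h^{2,1}\ge2$ and $0\ne h\in V_\mathbb{Z}$. The algebraic components of the $\mathcal{N}=2$ Minkowski vacuum locus of the gauging $\Theta=h\otimes k_v$ are precisely the codimension one components of the flux vacuum loci with Neveu--Schwarz flux $h$ and some integral Ramond--Ramond flux $f$.}
\end{quote}
By eq.~\eqref{eq:coupling}, $f$ is the magnetic dual of the gauge charge, and $\tau/\pr{f}{h}$ is the complexified coupling of the massive vector field. Both real components of $\tau$ are present. For instance, the prepotential $F=-X^1X^2X^3/X^0$ with $h=\beta^1-\beta^2$ and $z^i=X^i/X^0$ has the vacuum locus $z^1=z^2$. The dual flux is $f=\alpha_1-\alpha_2$, the superpotential is $W=X^0(z^3-\tau)(z^1-z^2)$, and $\tau=z^3$ ranges over the upper half-plane. Result (III) applies to all flux vacuum hypersurfaces of smooth threefolds, such as those of ref.~\cite{CdOKM}, whether or not they are fixed by a symmetry. For flux vacua of higher codimension $c$, result (I) shows that a component is a vacuum locus if and only if $\dim N=2c$.

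Suppose in addition that the monodromy group of $\mathcal{M}$ is Zariski dense in $\operatorname{Sp}(V)$. Theorem~C of ref.~\cite{HSYZ}, which builds on refs.~\cite{BT,BKU}, then states that all totally geodesic complex submanifolds of dimension $0<s<n_v$ lie in one proper closed algebraic subset of $\mathcal{M}$. A projective special K\"ahler hypersurface is thus algebraic. For the components of $Y_h$ with $h$ integral, the three properties of being algebraic, being a projective special K\"ahler submanifold, and being a flux vacuum are hence equivalent. Taking all gaugings together, only finitely many hypersurfaces of $\mathcal{M}$ have these properties.

Let us illustrate the role of algebraicity with the quintic. In terms of the Jacobian ring $J$ of its equation we have $H^{3-k,k}\simeq J_{5k}$ and $T\MK\simeq J_5$. Derivatives of $\Omega$ correspond to multiplication, and the pairings $J_k\times J_{15-k}\to J_{15}\simeq\mathbb{C}$ are perfect \cite{Voisin}. Let $Y$ be a projective special K\"ahler submanifold of codimension $c\ge1$ with tangent space $T\subset J_5$ at some point, and let $0\ne\nu\in N^{2,1}\subset J_5$. Differentiating $\pr{\Omega}{\nu}=0$ twice along $Y$ shows that the bilinear form $(p,p')\mapsto\nu pp'$ on $J_5$ vanishes on $T\times T$. Its rank $\rho$ is therefore at most $2c$. The quintic polynomials $p$ with $\nu p=0$ in $J_{10}$ form a linear system of codimension $\rho$. It has no base points, because it contains the degree five part of the Jacobian ideal. By a theorem of Green \cite{Green}, such a system generates all polynomials of degree at least $5+\rho$. For $\rho\le5$ this gives $\nu J_{10}=0$ and hence $\nu=0$. We conclude that $2c\ge\rho\ge6$.

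On the other hand, the quintic has $n_h=2$, so eq.~\eqref{eq:cnh} gives $c\le2$ for every Abelian gauging. Vacua with $c=1$ exist by the above construction. However, no vacuum locus with $c\ge1$ of this compactification has a component that is a projective special K\"ahler submanifold, and by (I) none has an algebraic component. The proposal of ref.~\cite{JK} therefore does not hold without an additional assumption.

Our second example is the resolved hypersurface $x_5^2=P(x_1,\ldots,x_4)$ of degree twelve in $\mathbb{P}(1,1,2,2,6)$, with $(h^{1,1},h^{2,1})=(2,128)$ \cite{CdOFKM,KMP}. Before the resolution it is singular along the genus two curve
\begin{equation}
  \Sigma:\quad x_5^2=P(0,0,x_3,x_4) \ .
\end{equation}
The polynomial deformations fill a locus $Y_0$ of dimension $126$. Along $Y_0$ the rational cohomology splits into a copy of $H^1(\Sigma,\mathbb{Q})$ of type $(2,1)+(1,2)$ and a part with Hodge components $J_{12k}$, $k=0,\ldots,3$, where $J$ is now the Jacobian ring of $P$ \cite{Steenbrink}. Thus $Y_0$ is a projective special K\"ahler submanifold with $c=2$. It is realized by gauging two Heisenberg isometries, and $\tau_{mn}$ is the period matrix of $\Sigma$ in a rational basis.

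We work near the Fermat point $P=x_1^{12}+x_2^{12}+x_3^6+x_4^6$. There the involution $x_3\mapsto-x_3$ splits $H^1(\Sigma,\mathbb{Q})$ into two planes. We choose rational symplectic bases $(f_1,h^1)$ and $(f_2,h^2)$ of these planes, so that $\tau_{12}=0$ at this point. Every curve of genus two is a double cover branched along a sextic, and the period map in genus two is a local isomorphism on the deformation space of the curve. Hence $\dd\tau_{12}\ne0$ on $Y_0$. In the transverse coordinates $y^m=\pr{\Omega}{h^m}$, eqs.~\eqref{eq:matrixflux} give $\pr{\Omega}{f_m}=\tau_{mn}y^n+O(y^2)$. Up to a factor that makes the fluxes integral, the superpotential of $f_1$ and $h^1$ is therefore
\begin{equation}
\begin{aligned}
  W&=y^1u_1+y^2u_2 \ , \\
  u_1&=\tau_{11}-\tau+O(y) \ , \qquad u_2=\tau_{12}+O(y) \ .
\end{aligned}
\end{equation}
The functions $y^1,y^2,u_1,u_2$ of the moduli and of $\tau$ have independent differentials, so $\dd W=0$ if and only if all four vanish. The flux vacuum locus is thus the submanifold $Y_1=\{\tau_{12}=0\}\subset Y_0$ of codimension three.

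Deformations of $P$ by monomials divisible by $x_1$ or $x_2$ leave $\Sigma$ unchanged and are tangent to $Y_1$. At the Fermat point, $J_{24}$ is spanned by monomials whose exponents of $x_3$ and $x_4$ are at most four, and whose degree in $x_1,x_2$ is consequently at least eight. Such a monomial is a product of twelve factors of weight two, at least four of which are quadratic in $x_1,x_2$. It can therefore be written as a product of two monomials of degree twelve that are both tangent to $Y_1$. Hence the second derivatives of $\Omega$ along $Y_1$ span the $126$-dimensional space $J_{24}\subset H^{1,2}$ modulo $H^{3,0}\oplus H^{2,1}$. They all annihilate $N^{2,1}(Y_1)$, so that $\dim N^{2,1}(Y_1)\le2<3$. The algebraic locus $Y_1$ is thus not a projective special K\"ahler submanifold, and by (I) it is not a vacuum locus of any Abelian gauging.

\section{Discussion and Conclusions} \label{sec:con}
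We have shown that the $\mathcal{N}=2$ vacuum equations of an Abelian gauging, which set only mutually local periods to zero, imply the vanishing of the dual periods on every algebraic component of their solution space. For a single integral charge and $h^{2,1}\ge2$ this reproduces exactly the flux vacua of codimension one. In contrast to ref.~\cite{JK}, the axio-dilaton is complex, the gauging satisfies the locality constraint, and no condition is imposed on the hypermultiplets beyond the vacuum equations. The result also provides a test for flux vacua, since it suffices to find one integral period that vanishes on an algebraic hypersurface.

The correspondence concerns the vacuum loci and the function $\tau$ on them. It does not identify the two effective theories. In the gauged theory $\tau$ is a vector multiplet coupling rather than the dilaton of the hypermultiplet sector, and we do not claim a ten-dimensional origin for the gaugings. Results (I) and (II) are independent of the hypermultiplet metric, whereas the explicit gaugings use the perturbative geometry. Their fate in the presence of brane instantons should be studied along the lines of ref.~\cite{KPT}.

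Finally, flux vacua of codimension one are always vacuum loci, while those of codimension three need not be. We have not decided the case of codimension two. It would also be interesting to extend the analysis to non-Abelian gaugings and to singular threefolds, where mixed Hodge structures replace the pure ones and where the vacuum loci should describe extremal transitions.

\end{document}
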